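# A short proof of the Bahadur–Kiefer representation and central limit theorem for geometric quantiles in Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romon proved three Bahadur–Kiefer representations and a central limit theorem for approximate geometric quantiles in a separable Hilbert space. We deduce all of them from one inequality that holds sample by sample. The inequality comes from expanding ‖y+h‖² and applying the product rule for Lipschitz constants. Nothing is differentiated. The proof also weakens the hypotheses of two of the representations and gives an almost sure representation, which Romon left open. We add a short proof of his other main result, norm consistency in Banach spaces.

## 1. Setting and known results

Let $X,X_1,X_2,\dots$ be i.i.d. with law $\mu$ in a real separable Banach space $\mathcal X$. Let $\ell\in\mathcal X^*$ with $\|\ell\|<1$. Write $P_n$ for the average over the first $n$ observations, and put

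$$
\phi(\alpha)=\mathbb E\big[\|\alpha-X\|-\|X\|\big]-\ell(\alpha),\qquad
\phi_n(\alpha)=P_n\big[\|\alpha-X\|-\|X\|\big]-\ell(\alpha).
$$

Both functions are convex. A *geometric quantile* is a minimizer $\alpha_\star$ of $\phi$. It is estimated by any $\hat\alpha_n$ such that

$$
\phi_n(\hat\alpha_n)\le\inf\phi_n+\epsilon_n .
$$

Neither $\hat\alpha_n$ nor $\epsilon_n\ge0$ is assumed measurable. The symbols $o_{P^*}$ and $O_{P^*}$, and convergence in distribution, refer to outer probability as in [14].

**Standing assumptions, except in Section 5.** The space $\mathcal X$ is a Hilbert space, and $\ell$ is identified with a vector. The law $\mu$ is not concentrated on an affine line. Then $\alpha_\star$ exists and is unique [4, 9], although we use only that it minimizes $\phi$. Set

$$
Y=\alpha_\star-X,\qquad W=1/\|Y\|,\qquad U=WY,\qquad Z=W\,U\otimes U,
$$

where $(u\otimes u)h=\langle u,h\rangle u$. **We assume $\mathbb EW<\infty$.** In particular $Y\ne0$ almost surely, and we discard the null set where some $X_i$ equals $\alpha_\star$.

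We regard $Z$ as a random vector in the separable Hilbert space of Hilbert–Schmidt operators. In that space $\langle u\otimes u,v\otimes v\rangle_2=\langle u,v\rangle^2$ and $\|\cdot\|_{\rm op}\le\|\cdot\|_2$. Thus $\|Z\|_2=W$, and we can define

$$
H=(\mathbb EW)I-\mathbb EZ,\qquad
\beta_n=-\sqrt n\,H^{-1}(P_nU-\ell),\qquad
R_n=\sqrt n(\hat\alpha_n-\alpha_\star)-\beta_n .
$$

The invertibility of $H$ is proved in Step 1 below.

**Romon's theorem** ([12, Theorems 5.14 and 5.18]).

1. *If $\epsilon_n=o_{P^*}(n^{-1})$, then $R_n=o_{P^*}(1)$. Moreover, $\sqrt n(\hat\alpha_n-\alpha_\star)$ converges in distribution to $N(0,\Sigma)$, where*
$$\Sigma=H^{-1}\,\mathbb E[(U-\ell)\otimes(U-\ell)]\,H^{-1}.$$
2. *If $\mathbb EW^2<\infty$ and $\epsilon_n=o_{P^*}(n^{-3/2})$, then $R_n=O_{P^*}(n^{-1/4})$.*
3. *If $\mathbb EW^2<\infty$ and $\epsilon_n=o_{P^*}(n^{-2})$, then $R_n=O_{P^*}(n^{-1/2})$.*

In finite dimension, results of this kind follow from the theory of convex M-estimation [6, 7, 11], which uses compactness of balls. In infinite dimension, earlier central limit theorems assumed a finite Karhunen–Loève expansion [5], or concerned a stochastic gradient estimator [2] or a sieve estimator [3]. More recent work in metric spaces gives consistency (Jaffe [8]) and parametric risk bounds (Schötz [13]) for medians. I know of no earlier proof of the full theorem other than the one in [12].

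## 2. What is new

The main contribution is a much shorter proof. It yields the following stronger statement.

**Theorem 1.** *Under the standing assumptions:*

**(a)** *If $\epsilon_n=o_{P^*}(n^{-1})$, then $R_n=o_{P^*}(1)$, and $\sqrt n(\hat\alpha_n-\alpha_\star)$ converges in distribution to $N(0,\Sigma)$.*

**(b)** *Let $0<\gamma\le1$. If $\mathbb EW^{1+\gamma}<\infty$ and $\epsilon_n=O_{P^*}(n^{-1-\gamma})$, then $R_n=O_{P^*}(n^{-\gamma/2})$.*

**(c)** *If $\mathbb EW^2<\infty$ and $\epsilon_n=O\big(n^{-2}(\log\log n)^2\big)$ outside a null set, then $R_n=O(n^{-1/2}\log\log n)$ outside a null set.*

Part (a) is Romon's item 1. Part (b) with $\gamma=1/2$ gives item 2, using only $\mathbb EW^{3/2}<\infty$. With $\gamma=1$ it gives item 3. In both cases his $o_{P^*}$ hypothesis is relaxed to $O_{P^*}$.

Part (c) supplies the almost sure representation listed as future work in [12, Section 6]. Its rate matches the finite-dimensional rate of Arcones quoted in [12, Remark 5.15].

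The simplification comes from measuring the error of the quadratic approximation by its **Lipschitz constant**, which can be bounded by algebra alone. A bound on the values of the error loses a square root when transferred to minimizers. A bound on its gradient has to deal with the kinks at the data points. The Lipschitz bound has neither problem, so one argument covers every case.

Several ingredients are known:

- Comparing a convex objective with a quadratic along a segment is classical [7, 11], and is also used in [12].
- Stability of minimizers under Lipschitz perturbations is a standard principle in optimization [1, Section 4.4].
- Identity (3) below occurs, in planar coordinates, in the proof of [12, Lemma 5.3], where it is used to bound values.

We prove what we need of these. The proof of Theorem 1 quotes only three textbook results. In the first two, $V_i$ are i.i.d. centered vectors in a separable Hilbert space with $\mathbb E\|V\|^2<\infty$.

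- **Central limit theorem** [10, Chapter 10]: $\sqrt n\,P_nV$ converges in distribution to $N(0,\mathbb E[V\otimes V])$.
- **Law of the iterated logarithm** [10, Chapter 8]: $\|P_nV\|=O\big(\sqrt{(\log\log n)/n}\big)$ almost surely. This is used only for (c).
- **Slutsky's lemma** [14, Lemma 1.10.2]: adding an $o_{P^*}(1)$ term preserves convergence in distribution.

## 3. Proof of Theorem 1

For $\rho>0$, let $[f]_\rho$ be the Lipschitz constant of a real function $f$ on the ball $\{\|h\|\le\rho\}$. If $f(0)=0$, then $|f|\le\rho[f]_\rho$ on that ball. This gives the product rule

$$
[fg]_\rho\le2\rho\,[f]_\rho[g]_\rho\qquad\text{whenever } f(0)=g(0)=0. \tag{1}
$$

**Lemma.** *Let $y\neq0$, $w=1/\|y\|$ and $u=wy$. Define $r_y$ by*

$$
\|y+h\|-\|y\|=\langle u,h\rangle+\frac w2\big(\|h\|^2-\langle u,h\rangle^2\big)+r_y(h).
$$

*Then $[r_y]_\rho\le4\rho w\min(1,\rho w)$ for every $\rho>0$.*

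*Proof.* The functions $d(h)=\|y+h\|-\|y\|$, $a(h)=\langle u,h\rangle$ and $N(h)=\|h\|$ are 1-Lipschitz and vanish at $0$. Expanding both sides of $(\|y\|+d(h))^2=\|y+h\|^2$ gives

$$
d-a=\frac w2\,(N^2-d^2). \tag{2}
$$

Subtracting $\frac w2(N^2-a^2)$ gives

$$
r_y=-\frac w2\,(d-a)(d+a). \tag{3}
$$

Clearly $[d\pm a]_\rho\le2$, and (1) applied to (2) gives $[d-a]_\rho\le2\rho w$. Now (1) applied to (3) gives

$$[r_y]_\rho\le\frac w2\cdot2\rho\cdot2\min(1,\rho w)\cdot2.\qquad\blacksquare$$

### Step 1. The mean of $U$ is $\ell$, and $H$ is coercive

By (2), $d\le a+\frac w2N^2$. Take $y=Y$ and integrate. For every $h$,

$$
0\le\phi(\alpha_\star+h)-\phi(\alpha_\star)\le\langle\mathbb EU-\ell,h\rangle+\tfrac12(\mathbb EW)\|h\|^2 .
$$

The choice $h=-(\mathbb EU-\ell)/\mathbb EW$ shows that $\mathbb EU=\ell$.

Next, using two independent observations,

$$
\|\mathbb EZ\|_2^2=\mathbb E\big[W_1W_2\langle U_1,U_2\rangle^2\big]<(\mathbb EW)^2 .
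$$

Indeed, equality would force $U_2=\pm U_1$ almost surely. By Fubini's theorem, $\mu$ would then be concentrated on a line through $\alpha_\star$. Therefore

$$
\kappa:=\mathbb EW-\|\mathbb EZ\|_2>0,\qquad \langle Hh,h\rangle\ge\kappa\|h\|^2 .
$$

So the bounded self-adjoint operator $H$ is invertible, with $\|H^{-1}\|_{\rm op}\le1/\kappa$.

### Step 2. An inequality for each sample

Define the random variables

$$
T_n=1+\|\beta_n\|,\qquad
D_n=|P_nW-\mathbb EW|+\|P_nZ-\mathbb EZ\|_2,\qquad
M_n=P_n\big[W\min(1,W/\sqrt n)\big].
$$

We claim that, for every $n$, every sample and every choice of $\hat\alpha_n$,

$$
\boxed{\;\min(1,\|R_n\|)\le\frac2\kappa\big(T_nD_n+4T_n^2M_n\big)+\sqrt{\frac{2n\epsilon_n}{\kappa}}\;} \tag{4}
$$

Put $b=\beta_n/\sqrt n$, $\hat h=\hat\alpha_n-\alpha_\star$ and $\rho=T_n/\sqrt n=\|b\|+n^{-1/2}$. Let $H_n=(P_nW)I-P_nZ$, so that $\|H_n-H\|_{\rm op}\le D_n$.

Average the expansion in the Lemma over $y=Y_1,\dots,Y_n$. Since $P_nU-\ell=-Hb$, completing the square gives

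$$
F(h):=\phi_n(\alpha_\star+h)=\text{const}+\tfrac12\langle H(h-b),h-b\rangle+G(h),
$$

where

$$
G(h)=\tfrac12\langle(H_n-H)h,h\rangle+P_n\,r_Y(h).
$$

For self-adjoint $A$ we have $\langle Ah,h\rangle-\langle Ak,k\rangle=\langle A(h-k),h+k\rangle$. Together with the Lemma and $T_n\ge1$, this gives

$$
[G]_\rho\le\rho D_n+4\rho P_n\big[W\min(1,\rho W)\big]\le\rho\,(D_n+4T_nM_n)=:L .
$$

Let $t=\min(n^{-1/2},\|\hat h-b\|)$, and let $h$ be the point of the segment $[b,\hat h]$ at distance $t$ from $b$. Both $b$ and $h$ have norm at most $\rho$. The convex function $F$ is at most $F(b)+\epsilon_n$ at both ends of the segment, hence also at $h$. Thus

$$
\epsilon_n\ge F(h)-F(b)\ge\frac\kappa2t^2-Lt .
$$

Solving this quadratic inequality gives $t\le2L/\kappa+\sqrt{2\epsilon_n/\kappa}$. Multiplying by $\sqrt n$ gives (4).

### Step 3. The size of the three terms

By Step 1, $\mathbb E\|\beta_n\|^2\le\kappa^{-2}\,\mathbb E\|U-\mathbb EU\|^2\le\kappa^{-2}$. Hence $T_n=O_P(1)$.

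Put

$$
\delta_n=\mathbb EM_n=\mathbb E\big[W\min(1,W/\sqrt n)\big].
$$

Then $M_n=O_P(\delta_n)$, and $\delta_n\to0$ by dominated convergence. Also $\delta_n\ge\delta_1/\sqrt n>0$.

Let $V$ be either $W$ or $Z$, so that $V$ has norm $W$. Split $V$ according to whether $W\le\sqrt n$. Use the variance for the first part and the triangle inequality for the second:

$$
\begin{aligned}
\mathbb E\|P_nV-\mathbb EV\|
&\le\Big(\frac1n\mathbb E\big[W^2\mathbf 1_{W\le\sqrt n}\big]\Big)^{1/2}+2\,\mathbb E\big[W\mathbf 1_{W>\sqrt n}\big]\\
&\le(\delta_n/\sqrt n)^{1/2}+2\delta_n\le(\delta_1^{-1/2}+2)\,\delta_n .
\end{aligned}
$$

Hence $D_n=O_P(\delta_n)$, and (4) becomes

$$
\min(1,\|R_n\|)\le O_P(\delta_n)+\sqrt{2n\epsilon_n/\kappa}. \tag{5}
$$

### Step 4. Conclusion

Whenever the right side of (4) is less than $1$, it bounds $\|R_n\|$ itself.

**(a)** The right side of (5) is $o_{P^*}(1)$, so $R_n=o_{P^*}(1)$. The vectors $-H^{-1}(U_i-\ell)$ are i.i.d., bounded and centered, with covariance $\Sigma$. Apply the central limit theorem to $\beta_n$, and then Slutsky's lemma.

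**(b)** Since $\min(1,x)\le x^\gamma$, we have $\delta_n\le n^{-\gamma/2}\,\mathbb EW^{1+\gamma}$. So the right side of (5) is $O_{P^*}(n^{-\gamma/2})$.

**(c)** Apply the law of the iterated logarithm to the centered versions of $U$, $W$ and $Z$. Almost surely,

$$T_n=O\big(\sqrt{\log\log n}\big),\qquad D_n=O\big(\sqrt{(\log\log n)/n}\big).$$

The strong law gives $M_n\le n^{-1/2}P_n[W^2]=O(n^{-1/2})$ almost surely. Insert these three bounds into (4). $\blacksquare$

## 4. Remarks

**Comparison with the original proof.** The table shows what replaces each part of the argument in [12].

| Task | In [12] | Here |
|---|---|---|
| Expanding the norm | Two Taylor inequalities, proved by planar reduction, polar coordinates and case analysis (Lemma 5.3) | The product rule applied to (2) and (3) |
| Centering $U-\ell$ | Fréchet differentiability of $\phi$ (Proposition 5.5) | Dropping a square in (2) |
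| Coercivity of $H$ | Weak compactness, a Neumann series and a Schwarz inequality (Proposition 5.5) | Computing the norm of $\mathbb EZ$ |
| Random errors | Three uniform approximations, two strong laws for truncated sums, and operator-valued limit theorems (Proposition 5.12, Lemma D.1) | The moment bounds of Step 3 |
| Kinks at data points | A union bound on coinciding observations (Proposition 5.12) | Not needed |
| Locating the estimator | One argument for each of the three items (Theorem 5.14) | Inequality (4) |

We do not recover the sharp constants of [12, Lemma 5.3], which the theorem does not require.

**The convention for $O_{P^*}$.** We use the usual asymptotic meaning: $V_n=O_{P^*}(a_n)$ if

$$\lim_{K\to\infty}\limsup_nP^*(\|V_n\|>Ka_n)=0.$$

This is also what the proof in [12] establishes, although the definition printed there has $\sup_n$ in place of $\limsup_n$. Our conclusion (b) holds with $\sup_n$ whenever its hypothesis on $\epsilon_n$ does, which is automatic for measurable $\epsilon_n$. Indeed, $\phi_n(\hat\alpha_n)\le\phi_n(0)+\epsilon_n$ gives

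$$(1-\|\ell\|)\|\hat\alpha_n\|\le\epsilon_n+2P_n\|X\|,$$

and this controls any finite number of initial terms.

## 5. Norm consistency in Banach spaces

The proof above did not use consistency. For completeness we also prove Romon's other main result [12, Theorems 4.24 and 4.25]. A Banach space has the *Radon–Riesz property* if weak convergence $x_k\rightharpoonup x$ together with $\|x_k\|\to\|x\|$ implies $\|x_k-x\|\to0$.

**Theorem 2 (Romon).** *Let $\mathcal X$ be a separable reflexive Banach space with the Radon–Riesz property. Suppose that $\phi$ has at most one minimizer. Then it has exactly one, $\alpha_\star$, and the following hold.*

1. *There is an event of probability one on which $\epsilon_n\to0$ implies $\|\hat\alpha_n-\alpha_\star\|\to0$, for every choice of $(\hat\alpha_n)$.*
2. *If $\epsilon_n=o_{P^*}(1)$, then $\|\hat\alpha_n-\alpha_\star\|=o_{P^*}(1)$.*

The use of Fatou's lemma with the Radon–Riesz property below is Romon's; see also [8]. The segment argument of Step 2 lets us work on a single sphere, which removes his separate proof that the estimator is bounded. A standard partition argument replaces the theorems of Varadarajan and Ranga Rao.

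*Proof.* We may assume $\mathcal X\ne\{0\}$. The triangle inequality gives

$$
\phi(\alpha)\ge(1-\|\ell\|)\|\alpha\|-2\,\mathbb E\min(\|\alpha\|,\|X\|).
$$

The last term is $o(\|\alpha\|)$ at infinity, by dominated convergence. Thus $\phi$ is coercive. It is also continuous and convex, so it attains its minimum on the reflexive space $\mathcal X$.

Fix $t>0$, let $S$ be the sphere of radius $t$ about $\alpha_\star$, and put $c=\inf_S\phi-\phi(\alpha_\star)$.

*The gap $c$ is positive.* Otherwise, by reflexivity, there are $a_k\in S$ with $\phi(a_k)\to\phi(\alpha_\star)$ and $a_k\rightharpoonup a$ for some $a$. The functions $g_k(x)=\|a_k-x\|-\|a-x\|$ are uniformly bounded. Weak lower semicontinuity of the norm gives $\liminf g_k\ge0$. By Fatou's lemma and $\ell(a_k)\to\ell(a)$,

$$
0\le\int\liminf_kg_k\,d\mu\le\lim_k\int g_k\,d\mu=\phi(\alpha_\star)-\phi(a)\le0 .
$$

Hence $a=\alpha_\star$, and $\liminf g_k(x)=0$ for some $x$. The Radon–Riesz property, applied to $a_k-x$ along a subsequence, shows that this subsequence of $(a_k)$ converges to $\alpha_\star$ in norm. This contradicts $a_k\in S$.

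*The gap persists in the sample.* Partition $\mathcal X$ into countably many nonempty Borel sets $C_j$ of diameter at most $c/8$. With $\mu_n$ the empirical measure, put

$$
\Delta_n=\sum_j|\mu_n(C_j)-\mu(C_j)|=2\sum_j\big(\mu(C_j)-\mu_n(C_j)\big)_+ .
$$

The scalar strong law and dominated convergence give $\Delta_n\to0$ almost surely.

For $\alpha\in S$, the function $f_\alpha(x)=\|\alpha-x\|-\|\alpha_\star-x\|$ is 2-Lipschitz and bounded in absolute value by $t$. Replacing it on each $C_j$ by one of its values there changes it by at most $c/4$. Thus $|\int f_\alpha\,d(\mu_n-\mu)|\le c/2+t\Delta_n$, and so

$$
\phi_n(\alpha)-\phi_n(\alpha_\star)\ge c/2-t\Delta_n\qquad\text{for all }\alpha\in S .
$$

If $\|\hat\alpha_n-\alpha_\star\|\ge t$, the segment $[\alpha_\star,\hat\alpha_n]$ meets $S$ at a point $\alpha$. Convexity gives $\phi_n(\alpha)\le\phi_n(\alpha_\star)+\epsilon_n$. Therefore

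$$
\|\hat\alpha_n-\alpha_\star\|\ge t\quad\Longrightarrow\quad\epsilon_n+t\Delta_n\ge c/2 .
$$

This proves item 2. For item 1, intersect the almost sure events $\{\Delta_n\to0\}$ obtained for $t=1,\frac12,\frac13,\dots$ $\blacksquare$
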